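\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{stmaryrd}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\quant}{\mathcal{Q}}
\newcommand{\meas}[1]{\left\llbracket #1 \right\rrbracket}

\begin{document}

\title[Repeated differentiation via dominant terms]{Repeated differentiation of deterministic polynomials via dominant terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P(z)=p(z^m)$, where $p$ has degree $n$ and non-negative roots. Hall and Perales (2026), extending work of Galligo, Najnudel, and Vu, found the limiting root distribution of $P$ after $\lfloor nmt\rfloor$ applications of $z^a(d/dz)^b$, provided that $m\gg\log n$.

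We give a shorter proof, which follows one term of the polynomial and uses only Jensen's formula, the inequality $1+x\le e^x$, and a Riemann sum. It requires only that $m\to\infty$, as Najnudel and Vu expected. The same argument applies when $p$ has arbitrary complex roots, if the initial limiting measure gives no mass to circles about the origin.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Previous work}

Suppose that the roots of a polynomial of large degree $N$ are approximately distributed according to a radial (rotationally invariant) probability measure $\mu_0$. A much-studied problem is to locate the roots after $\lfloor Nt\rfloor$ differentiations. Write $\meas{f}$ for the empirical root measure of a polynomial $f$, write $D_r=\{|z|\le r\}$, and let
\[
\quant_\mu(\alpha)=\inf\{r\ge0:\mu(D_r)\ge\alpha\}
\]
be the radial quantile function of a probability measure $\mu$. The prediction originating with O'Rourke and Steinerberger \cite{OS} is that, once the $\lfloor Nt\rfloor$ lost roots are restored at the origin, the radial quantile function becomes
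\begin{equation}\label{eq:prediction}
\quant_{\mu_0}(\alpha)\left(1-\frac t\alpha\right)_+,\qquad\text{where }x_+=\max(x,0).
\end{equation}
This is known for random polynomials with independent coefficients, by work of Feng and Yao \cite{FY} and Hoskins and Kabluchko \cite{HK}. Hall, Ho, Jalowy, and Kabluchko \cite{HHJK} treated the operators $z^a(d/dz)^b$ in that model. The case of i.i.d.\ roots was recently settled, under logarithmic moment conditions, by O'Rourke \cite{OR} and Jalowy \cite{J}.

Galligo, Najnudel, and Vu \cite{GNV} introduced the deterministic model $P_n(z)=p_n(z^{m_n})$, where $p_n$ has degree $n$ and positive roots. They proved \eqref{eq:prediction} when $m_n\gg n\log n$. Najnudel and Vu \cite{NV} reached $m_n\gg\log n$, and suggested in their concluding section that $m_n\to\infty$ should suffice. Both papers track the roots through each differentiation.

The simplest earlier proof that we know is that of Hall and Perales \cite{HP}. It also assumes $m_n\gg\log n$, and it covers all the operators $z^a(d/dz)^b$. They show by interlacing that the evolved polynomial again comes from one with non-negative roots. They then compare each root, before and after the evolution, with a ratio of consecutive coefficients, and compute the asymptotics of the resulting products of falling factorials.

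\subsection{Our results}

This paper contains the following.
\begin{itemize}
\item A short proof of the main theorem of \cite{HP}. It needs no interlacing, no real-rootedness of the evolved polynomial, and no ratios of coefficients. All values of $a$ and $b$, and any number of applications of the operator, are handled together.
\item The replacement of $m_n\gg\log n$ by $m_n\to\infty$, which comes at no extra cost.
\item An extension to polynomials $p_n$ with complex roots.
\end{itemize}

Fix integers $a\ge0$ and $b\ge1$ and a real number $t\ge0$ with $t(b-a)<1$. Put $\alpha_{\min}=\max(0,t(b-a))$. Define $\phi(\alpha)=0$ for $0\le\alpha\le\alpha_{\min}$ and, for $\alpha_{\min}<\alpha\le1$,
\begin{equation}\label{eq:phi}
\phi(\alpha)=\exp\left(-\int_0^t\frac{b\,du}{\alpha+(a-b)u}\right)
=\begin{cases}\left(1-\frac{t(b-a)}{\alpha}\right)^{\frac b{b-a}}&\text{if }a\ne b,\\[4pt] e^{-at/\alpha}&\text{if }a=b.\end{cases}
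\end{equation}

\begin{theorem}\label{thm:main}
Let $P_n(z)=p_n(z^{m_n})$, where $p_n$ has degree $n$ and real, non-negative roots, and $m_n\to\infty$. Assume that $\meas{P_n}$ converges weakly to a probability measure $\mu_0$, and set
\[
Q_{n,t}(z)=z^{(b-a)\lfloor nm_nt\rfloor}\left(z^a\left(\tfrac d{dz}\right)^b\right)^{\lfloor nm_nt\rfloor}P_n(z).
\]
Then $\meas{Q_{n,t}}$ converges weakly to the radial probability measure $\sigma_t$ with
\[
\quant_{\sigma_t}(\alpha)=\quant_{\mu_0}(\alpha)\,\phi(\alpha),\qquad 0\le\alpha\le1.
\]
\end{theorem}

This contains \cite[Theorem 1.1]{HP}, which assumes in addition that $m_n/\log n\to\infty$, that $\mu_0$ has compact support, and that $t<1$. Taking $a=0$ and $b=1$ gives \eqref{eq:prediction}. The condition $m_n\to\infty$ is the natural one: if $m_n$ is constant along a subsequence, then $\mu_0$ is carried by finitely many rays, so it is not radial unless it equals $\delta_0$.

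\begin{theorem}\label{thm:complex}
If $\mu_0(\{|z|=r\})=0$ for every $r\ge0$, then Theorem \ref{thm:main} holds for polynomials $p_n$ of degree $n$ with arbitrary complex roots.
\end{theorem}

Some condition on $\mu_0$ is needed here, as the familiar example $p_n(x)=x^n-1$ shows: for $t>0$ and large $n$, every root of $Q_{n,t}$ is at the origin.

The proofs rest on one notion. For a polynomial $f(x)=\sum_{j=0}^nc_jx^j$ of degree $n$ and for $\rho>0$, let $\|f\|_\rho=\sum_j|c_j|\rho^j$. We call an index $k$ \emph{dominant for $f$ at $\rho$} if
\[
\|f\|_\rho\le2^n|c_k|\rho^k.
\]

\begin{theorem}\label{thm:dominant}
Let $f$ be a polynomial of degree $n\ge1$.
\begin{enumerate}
\item[(i)] If $f$ has roots $0\le\lambda_1\le\dots\le\lambda_n$ and $\lambda_k>0$, then $k$ is dominant for $f$ at $\lambda_k$.
\item[(ii)] Let the roots of $f$ be arbitrary, and let $k$ be dominant for $f$ at $\rho$. If $s>0$ and $f$ has exactly $l$ roots in $D_s$, counted with multiplicity, then $(s/\rho)^{k-l}\le4^n$.
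\end{enumerate}
\end{theorem}

To prove Theorem \ref{thm:main}, we pass from a root to a dominant index by (i), check that the differential operator keeps the index dominant at a smaller radius, and return to the roots by (ii).

The ingredients have a long history. Theorem \ref{thm:dominant} is a variant of the classical comparison, due to Landau and Mahler, between the coefficients of a polynomial and the product of its large roots; see \cite{M}. Locating roots by means of the largest term goes back to Hadamard, Ostrowski, and P\'olya; see \cite{AGS}. Fujie and Ueda \cite{FU} used bounds like (i) in finite free probability. That the logarithmic derivative of a coefficient multiplier governs the motion of the roots is the principle behind the exponential profiles of \cite{KZ,FY,HK,HHJK,JKM}. The plan of comparing the radial quantiles of $P_n$ and $Q_{n,t}$ through their coefficients is taken from \cite{HP}. What is added here is the observation that dominance, in the crude sense above, passes exactly through the operator and is enough to determine the limit.

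\section{Counting the roots by means of a dominant term}

We use Jensen's formula in the following form. If $f(x)=c_n\prod_{i=1}^n(x-\zeta_i)$, then the mean of $\log|f|$ over the circle $|x|=\rho$ is the logarithm of $|c_n|\prod_i\max(\rho,|\zeta_i|)$. Since $|f|\le\|f\|_\rho$ on that circle, we get the first inequality in
\begin{equation}\label{eq:mahler}
|c_n|\prod_{i=1}^n\max(\rho,|\zeta_i|)\ \le\ \|f\|_\rho\ \le\ 2^n|c_n|\prod_{i=1}^n\max(\rho,|\zeta_i|).
\end{equation}
The second holds because expanding the product gives $\|f\|_\rho\le|c_n|\prod_i(\rho+|\zeta_i|)$.

\begin{proof}[Proof of Theorem \ref{thm:dominant}]
(i) By Vieta's formulas, $|c_k/c_n|$ is a sum of non-negative terms, one of which is $\lambda_{k+1}\cdots\lambda_n$. Hence \eqref{eq:mahler} gives
\[
\|f\|_{\lambda_k}\le2^n|c_n|\lambda_k^k\,\lambda_{k+1}\cdots\lambda_n\le2^n|c_k|\lambda_k^k.
\]

(ii) Let $A=|c_n|\prod_{|\zeta_i|>s}|\zeta_i|$. The upper bound in \eqref{eq:mahler} at $s$ and the lower bound at $\rho$ give
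\[
|c_k|s^k\le\|f\|_s\le2^nAs^l
\qquad\text{and}\qquad
A\rho^l\le\|f\|_\rho\le2^n|c_k|\rho^k.
\]
Multiply these and cancel $A|c_k|$, which is positive.
\end{proof}

\begin{remark}[Why $\log n$ disappears]
The comparison in \cite{HP} loses a factor $k(n-k+1)$ on an individual root, and for $k$ proportional to $n$ its $m$-th root tends to $1$ only when $m\gg\log n$. Our loss $4^n$ is shared among $|k-l|$ roots. For $|k-l|\ge\varepsilon n$ it amounts to at most $4^{1/\varepsilon}$ per root, whose $m$-th root tends to $1$ whenever $m\to\infty$.
\end{remark}

\section{Repeated applications of \texorpdfstring{$z^a(d/dz)^b$}{the differential operator}}

\subsection{Set-up}

Fix integers $n,m\ge1$ and $L\ge0$, and put $\Delta=a-b$. Let $p(x)=\sum_{j=0}^nc_jx^j$ have degree $n$, and let
\[
Q(z)=z^{-L\Delta}\left(z^a\left(\tfrac d{dz}\right)^b\right)^L\bigl[p(z^m)\bigr].
\]
For an integer $y\ge0$, the operator $z^a(d/dz)^b$ sends $z^y$ to $\prod_{i=0}^{b-1}(y-i)_+\,z^{y+\Delta}$. Iterating, we find that $Q(z)=q(z^m)$, where
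\begin{equation}\label{eq:w}
q(x)=\sum_{j=0}^nw(mj)\,c_jx^j,\qquad w(y)=\prod_{h=0}^{L-1}\prod_{i=0}^{b-1}(y+h\Delta-i)_+ .
\end{equation}
The function $w$ is non-negative and non-decreasing.

\subsection{An estimate for a fixed degree}

The next lemma makes no assumption on the roots of $p$.

\begin{lemma}\label{lem:key}
Let $r>0$. Suppose that $k$ is dominant for $p$ at $r^m$ and that $w(mk)>0$. Put
\[
\gamma=\sum_{h=0}^{L-1}\sum_{i=0}^{b-1}\frac1{mk+h\Delta-i},\qquad \tilde r=re^{-\gamma}.
\]
Then for every $s>0$,
\begin{equation}\label{eq:key}
\left(\frac kn-\meas{Q}(D_s)\right)\log\frac s{\tilde r}\ \le\ \frac{\log4}m.
\end{equation}
\end{lemma}

\begin{proof}
Since $w(mn)\ge w(mk)>0$, the polynomial $q$ has degree $n$. For $v>0$ and real $d$ we have $(v+d)_+\le ve^{d/v}$. Applying this to each factor of $w$, with $v=mk+h\Delta-i$ and $d=m(j-k)$, gives $w(mj)\le w(mk)e^{m(j-k)\gamma}$ for all $j$. Therefore
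\[
\|q\|_{\tilde r^m}=\sum_{j=0}^n w(mj)e^{-mj\gamma}|c_j|r^{mj}
\le w(mk)e^{-mk\gamma}\|p\|_{r^m}
\le2^nw(mk)|c_k|\tilde r^{mk}.
\]
So $k$ is dominant for $q$ at $\tilde r^m$. The number of roots of $q$ in $D_{s^m}$ is $l=n\meas{Q}(D_s)$, and Theorem \ref{thm:dominant}(ii) gives $m(k-l)\log(s/\tilde r)\le n\log4$.
\end{proof}

\subsection{The limit as \texorpdfstring{$n\to\infty$}{n tends to infinity}}

We now take $p=p_n$, $m=m_n$, $N=nm$, and $L=\lfloor Nt\rfloor$, so that $Q=Q_{n,t}$. We use the standard fact that weak convergence of probability measures on the line implies convergence of their quantile functions at every point of $(0,1)$ where the limiting quantile function is continuous \cite[Lemma 21.2]{vdV}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $k/n\to\alpha$, then uniformly in $0\le h<L$ and $0\le i<b$,
\begin{equation}\label{eq:factors}
\frac{mk+h\Delta-i}N=\alpha+\Delta\frac hN+o(1).
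\end{equation}
The minimum of $\alpha+\Delta u$ over $0\le u\le t$ is $\alpha-\alpha_{\min}$. So for large $n$ we have $w(mk)=0$ if $\alpha<\alpha_{\min}$ and $w(mk)>0$ if $\alpha>\alpha_{\min}$. In particular, taking $k=n$, we see that $\deg Q=N$ for large $n$.

Put $F_n(s)=\meas{Q}(D_s)$ and $R=\quant_{\mu_0}\phi$. We claim that for all but countably many $\alpha\in(0,1)$, and all $s>0$,
\begin{equation}\label{eq:claim}
R(\alpha)<s\ \Longrightarrow\ \liminf_{n\to\infty} F_n(s)\ge\alpha,
\qquad
R(\alpha)>s\ \Longrightarrow\ \limsup_{n\to\infty} F_n(s)\le\alpha.
\end{equation}
Let $\alpha\ne\alpha_{\min}$ be a continuity point of $\quant_{\mu_0}$. Put $k=\lceil\alpha n\rceil$ and $r_n=\lambda_k^{1/m}$, where $\lambda_k$ is the $k$-th smallest root of $p$. Then $r_n=\quant_{\meas{P_n}}(\alpha)$. Using Theorem \ref{thm:dominant}(i), we have
\begin{equation}\label{eq:input}
k/n\to\alpha,\qquad r_n\to\quant_{\mu_0}(\alpha),\qquad k\text{ is dominant for $p$ at $r_n^m$ whenever }r_n>0.
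\end{equation}
If $r_n=0$ or $w(mk)=0$, then $x^k$ divides $q$ by \eqref{eq:w}, and so $F_n(s)\ge k/n$. This proves \eqref{eq:claim} for $\alpha<\alpha_{\min}$, where $R(\alpha)=0$.

Now let $\alpha>\alpha_{\min}$. The quantities in \eqref{eq:factors} stay bounded away from zero, so the number $\gamma$ of Lemma \ref{lem:key} is, up to $o(1)$, a Riemann sum:
\[
\gamma=\frac bN\sum_{h=0}^{L-1}\frac1{\alpha+\Delta h/N}+o(1)\longrightarrow\int_0^t\frac{b\,du}{\alpha+\Delta u}.
\]
By \eqref{eq:phi}, it follows that $\tilde r_n=r_ne^{-\gamma}\to R(\alpha)$. If $R(\alpha)<s$, there is an $\varepsilon>0$ such that $\tilde r_n\le se^{-\varepsilon}$ for large $n$. Then \eqref{eq:key} gives $F_n(s)\ge k/n-(\log4)/(m\varepsilon)$ when $r_n>0$, and we have seen that this also holds when $r_n=0$. If $R(\alpha)>s$, there is an $\varepsilon>0$ such that $\tilde r_n\ge se^{\varepsilon}$ for large $n$, and \eqref{eq:key} gives $F_n(s)\le k/n+(\log4)/(m\varepsilon)$. Since $m\to\infty$, the claim follows.

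It remains to translate \eqref{eq:claim} into weak convergence. The function $R$ is non-decreasing and left-continuous, so it is the radial quantile function of a radial probability measure $\sigma_t$. Taking the supremum over $\alpha$ in the first part of \eqref{eq:claim} and the infimum in the second, we obtain
\[
\sigma_t(\{|z|<s\})\le\liminf_{n\to\infty} F_n(s)\le\limsup_{n\to\infty} F_n(s)\le\sigma_t(D_s),\qquad s>0.
\]
Thus the law of $|z|$ under $\meas{Q}$ converges weakly to its law under $\sigma_t$. Finally, let $g$ be continuous with compact support in $\mathbb C$. As $Q(z)=q(z^m)$, the integral $\int g\,d\meas{Q}$ is unchanged if we average $g$ over the rotations by multiples of $2\pi/m$. As $m\to\infty$, these averages converge uniformly to the average of $g$ over all rotations, which is a bounded continuous function of $|z|$. Hence $\int g\,d\meas{Q}\to\int g\,d\sigma_t$.
\end{proof}

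\subsection{The case when \texorpdfstring{$p_n$}{p} has complex roots}

Non-negativity of the roots was used only to find $k$ and $r_n$ satisfying \eqref{eq:input}. When $\mu_0$ gives no mass to circles, the largest term supplies them.

\begin{proof}[Proof of Theorem \ref{thm:complex}]
Fix $\alpha\in(0,1)$ and let $r=\quant_{\mu_0}(\alpha)$. The function $G(s)=\mu_0(D_s)$ is continuous with $G(0)=0$. Hence $r>0$, $G(r)=\alpha$, and $\meas{P_n}(D_s)\to G(s)$ for every $s>0$. Choose $k$ to maximize $|c_k|r^{mk}$. Since $n+1\le2^n$, this index is dominant for $p$ at $r^m$. Lemma \ref{lem:key} with $L=0$ gives
\[
\left(\frac kn-\meas{P_n}(D_s)\right)\log\frac sr\le\frac{\log4}m,\qquad s>0.
\]
Therefore $\limsup k/n\le G(s)$ for $s>r$, and $\liminf k/n\ge G(s)$ for $0<s<r$. Letting $s\to r$ shows that $k/n\to\alpha$. So \eqref{eq:input} holds with $r_n=r$, and the rest of the proof of Theorem \ref{thm:main} applies unchanged.
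\end{proof}

\begin{thebibliography}{HHJK}

\bibitem[AGS]{AGS} M. Akian, S. Gaubert, and M. Sharify, \emph{Log-majorization of the moduli of the eigenvalues of a matrix polynomial by tropical roots}, arXiv:1304.2967.

\bibitem[FY]{FY} R. Feng and D. Yao, \emph{Zeros of repeated derivatives of random polynomials}, Anal. PDE \textbf{12} (2019), 1489--1512.

\bibitem[FU]{FU} K. Fujie and Y. Ueda, \emph{Law of large numbers for roots of finite free multiplicative convolution of polynomials}, SIGMA \textbf{19} (2023), 004.

\bibitem[GNV]{GNV} A. Galligo, J. Najnudel, and T. Vu, \emph{Dynamics of rotationally invariant polynomial root sets under iterated differentiations}, arXiv:2506.06263.

\bibitem[HHJK]{HHJK} B. C. Hall, C.-W. Ho, J. Jalowy, and Z. Kabluchko, \emph{Roots of polynomials under repeated differentiation and repeated applications of fractional differential operators}, arXiv:2312.14883.

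\bibitem[HP]{HP} B. C. Hall and D. Perales, \emph{Repeated differentiation of deterministic polynomials with asymptotically radial root distributions}, arXiv:2607.16954.

\bibitem[HK]{HK} J. Hoskins and Z. Kabluchko, \emph{Dynamics of zeroes under repeated differentiation}, Exp. Math. \textbf{32} (2023), no.~4; arXiv:2010.14320.

\bibitem[J]{J} J. Jalowy, \emph{Heat flow and repeated differentiation of polynomials with i.i.d.\ roots}, arXiv:2609.24867.

\bibitem[JKM]{JKM} J. Jalowy, Z. Kabluchko, and A. Marynych, \emph{Zeros and exponential profiles of polynomials I: Limit distributions, finite free convolutions and repeated differentiation}, arXiv:2504.11593.

\bibitem[KZ]{KZ} Z. Kabluchko and D. Zaporozhets, \emph{Asymptotic distribution of complex zeros of random analytic functions}, Ann. Probab. \textbf{42} (2014), 1374--1395.

\bibitem[M]{M} K. Mahler, \emph{An application of Jensen's formula to polynomials}, Mathematika \textbf{7} (1960), 98--100.

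\bibitem[NV]{NV} J. Najnudel and T. Vu, \emph{Root dynamics of differentiated polynomials with rotationally invariant structure}, arXiv:2607.05054.

\bibitem[O]{OR} S. O'Rourke, \emph{Repeated differentiation of random polynomials with i.i.d.\ rotationally invariant roots}, arXiv:2609.23909.

\bibitem[OS]{OS} S. O'Rourke and S. Steinerberger, \emph{A nonlocal transport equation modeling complex roots of polynomials under differentiation}, Proc. Amer. Math. Soc. \textbf{149} (2021), 1581--1592.

\bibitem[V]{vdV} A. W. van der Vaart, \emph{Asymptotic Statistics}, Cambridge University Press, 1998.

\end{thebibliography}

\end{document}
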